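\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}^n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Uniqueness for subcritical Monge--Amp\`ere equations]
{A short proof of uniqueness for subcritical Monge--Amp\`ere equations with singular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $0<p<n$. Gu recently proved that $\det D^2u=|u|^p\nu$ has at most one nonzero convex solution with zero boundary values and finite energy, provided that the distance to $\partial\Omega$ is $\nu$-integrable. We give a half-page proof whose only tool is the classical comparison principle. The proof applies to every Borel measure $\nu$ and needs no assumption on the energy, which answers a question of Gu. As an application, we obtain the sharp upper boundary estimates for $\nu=\dist(\cdot,\partial\Omega)^{-\alpha}\,d\Leb$ for all $0\le\alpha<2$ and $p>0$, including the endpoint H\"older estimate in the range that Gu left open.
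\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper concerns the Dirichlet problem
\begin{equation}\label{eq:main}
\mu_u=|u|^p\nu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
in the subcritical range $0<p<n$. Throughout, $\Omega\subset\R^n$ $(n\ge2)$ is a bounded convex domain, $\nu$ is a nonnegative Borel measure on $\Omega$, and $\mu_u$ is the Monge--Amp\`ere measure of the convex function $u\in C(\overline\Omega)$. The zero function always solves \eqref{eq:main}. We ask whether there can be more than one other solution.

\subsection{History and related work}
For the Lebesgue measure, uniqueness of the nonzero solution is due to Tso \cite{Tso} on smooth uniformly convex domains and to Le \cite{Le18} on all bounded convex domains. It also follows from Le's comparison principle \cite[Lemma 2.1]{LeEVP}, of which Nie \cite[Lemma 2.9]{Nie} gives a self-contained proof for Aleksandrov sub- and supersolutions.

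For general measures, Le \cite[Theorem 1.1(iii)]{LeVar} showed that \eqref{eq:main} has a nonzero solution whenever $\nu$ is locally finite and
\begin{equation}\label{eq:nu}
\nu(\Omega)>0,\qquad \int_\Omega\dist(\cdot,\partial\Omega)\,d\nu<\infty .
\end{equation}
His comparison principle \cite[Theorem 1.5]{LeVar} yields uniqueness if $\nu$ has compact support, or has a density that is continuous and positive on $\overline\Omega$.

Gu \cite[Theorem 1.1]{Gu} then proved the following theorem, which is our subject.

\begin{quote}
\emph{If $0<p<n$ and $\nu$ is a locally finite Borel measure satisfying \eqref{eq:nu}, then \eqref{eq:main} has at most one nonzero convex solution of finite energy $\int_\Omega|u|\,d\mu_u$.}
\end{quote}

\noindent His proof constructs a maximal solution by truncating $\nu$ and shows that every solution of finite energy coincides with it. It uses five results of \cite{LeVar}: the existence theorem, the comparison principle for compactly supported measures, the monotonicity of the energy, integration by parts for mixed Monge--Amp\`ere measures, and the mixed Monge--Amp\`ere inequality. It ends with the classical comparison principle. Gu asks in \cite[Remark 1.2]{Gu} whether the energy assumption is needed.

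The restriction $p<n$ is essential. For $p=n$, positive multiples of a solution are solutions. For $p>n$, uniqueness holds for the Lebesgue measure by Zhou \cite{Zhou}, but it fails for general measures by \cite[Theorem 1.3]{Gu}.

\subsection{Standard notions}
If $u$ is convex in $\Omega$, then $\partial u(x)$ is the set of slopes of its supporting planes at $x$. For a Borel set $E\subset\Omega$, one defines $\mu_u(E)$ as the Lebesgue measure of $\bigcup_{x\in E}\partial u(x)$. In particular,
\[
\mu_{tu+c}=t^n\mu_u\qquad\text{for }t>0,\ c\in\R .
\]
We write $d(x):=\dist(x,\partial\Omega)$ and $\|u\|:=\|u\|_{L^\infty(\Omega)}$. If $u\in C(\overline\Omega)$ is convex and vanishes on $\partial\Omega$, then convexity along the segments from a minimum point of $u$ to $\partial\Omega$ gives
\begin{equation}\label{eq:cone}
u(x)\le-\frac{d(x)}{\diam\Omega}\,\|u\|\qquad\text{for }x\in\Omega .
\end{equation}
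Thus a nonzero solution of \eqref{eq:main} is negative in $\Omega$.

\subsection{Main results}
Our first result is Gu's theorem with both \eqref{eq:nu} and the energy assumption removed.

\begin{thm}[Uniqueness for arbitrary measures]\label{thm:unique}
Let $\Omega\subset\R^n$ be a bounded convex domain, let $0<p<n$, and let $\nu$ be a Borel measure on $\Omega$. Then \eqref{eq:main} has at most one nonzero convex solution $u\in C(\overline\Omega)$.
\end{thm}

\begin{rem}
Under \eqref{eq:nu}, Le's existence result and Theorem~\ref{thm:unique} show that there is exactly one nonzero solution. Its energy may be infinite. By \cite[Theorem 1.9(ii)]{Gu}, this happens on a square in $\R^2$ with $p=1$ and $\nu=d^{-7/4}\,d\mathcal L^2$.
\end{rem}

Theorem~\ref{thm:unique} is a consequence of the following extension of \cite[Theorem 1.5]{LeVar} to all measures.

\begin{thm}[Subcritical comparison principle]\label{thm:comp}
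Let $\Omega$, $p$ and $\nu$ be as in Theorem~\ref{thm:unique}. Let $u,v\in C(\overline\Omega)$ be convex and negative in $\Omega$, and suppose that
\[
\mu_u\le|u|^p\nu\quad\text{and}\quad\mu_v\ge|v|^p\nu\quad\text{in }\Omega,
\qquad v\le u\quad\text{on }\partial\Omega .
\]
Then $v\le u$ in $\Omega$.
\end{thm}

Both theorems are proved in Section~\ref{sec:proof}.

\medskip
Theorem~\ref{thm:comp} allows barriers to be used for singular measures without any prior information on the solution. This gives the following estimates.

\begin{thm}[Upper boundary estimates]\label{thm:upper}
Let $\Omega\subset\R^n$ be a bounded convex domain, $0\le\alpha<2$, $p>0$ and $M>0$. Let $u\in C(\overline\Omega)$ be a nonzero convex solution of
\[
\mu_u=M|u|^pd^{-\alpha}\,d\Leb\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
There is a constant $C=C(n,\Omega,\alpha,p)$ for which the following hold in $\Omega$.
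\begin{itemize}
\item[(i)] If $p-\alpha>n-2$, then $|u|\le C\|u\|\,d$.
\item[(ii)] If $p-\alpha=n-2$, then $|u|\le CM^{\frac1{n-p}}\,d\,\bigl(1+|\log d|^{\frac n{2-\alpha}}\bigr)$.
\item[(iii)] If $p-\alpha<n-2$, then $|u|\le CM^{\frac1{n-p}}\,d^{\frac{2-\alpha}{n-p}}$.
\end{itemize}
\end{thm}

\begin{rem}
Theorem~\ref{thm:upper} contains all four parts of \cite[Theorem 1.5]{Gu}; the case $\alpha=0$ goes back to Le \cite{LeEVP}. In \cite{Gu}, estimate (iii) is proved under the extra condition $p-\alpha>n(\alpha-1)-2$, and the remaining range is posed as a question in \cite[Remarks 1.6]{Gu}. The lower bounds of \cite[Theorem 1.7]{Gu} show that (ii) and (iii) are sharp near a flat part of the boundary.
\end{rem}

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}.

\subsection{Ingredients of the proofs}
A natural way to prove Theorem~\ref{thm:comp} is to maximize $u/v$. When both functions vanish on $\partial\Omega$, this quotient may be unbounded, or its supremum may not be attained. For the Lebesgue measure, one can get around this by dilating the domain of $v$, as in \cite[Lemma 2.9]{Nie}. A general measure does not behave well under dilations.

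We maximize $|u|^\gamma-|v|^\gamma$ instead, with $0<\gamma<1-p/n$. This function is continuous up to the boundary, so a positive maximum is attained inside $\Omega$. The maximum point determines a number $t$ such that $tv-u$ has all its maxima in an open set where $\mu_u\le\mu_{tv}$. The classical comparison principle rules this out.

The use of a power of the unknown in sublinear problems is due to Brezis and Kamin \cite{BK}. Galise \cite[Theorem 2.5]{Galise} used it to compare viscosity solutions of $F(D^2u)+u^q=0$, where $0<q<1$ and $F$ is degenerate elliptic and homogeneous of degree one. The corresponding power for \eqref{eq:main} would be $1-p/n$. We take a smaller power in order to get a strict inequality, and we never transform the equation: the power serves only to choose $t$. This is why no regularity of $\nu$ is needed. The tangent line inequality in the proof is the usual device for changing the unknown in viscosity theory; see, for example, \cite[Section 5]{BM}. Applying the classical principle to $u$ and a multiple of $v$ is also the last step in Nie's proof.

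The barrier for Theorem~\ref{thm:upper} is a variant of those of Le \cite{LeEVP} and Gu \cite[Lemma 5.3]{Gu}, and we follow Gu in taking a supremum over supporting hyperplanes. In our version the supremum is attained at the nearest hyperplane, and one computation covers all three cases.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} states the textbook facts that we use. Section~\ref{sec:proof} contains the whole proof of uniqueness. Section~\ref{sec:upper} gives the application to boundary estimates.

\section{The classical comparison principle}\label{sec:prelim}

The only result needed in Section~\ref{sec:proof} is the following; see \cite[Theorem 1.4.6]{Gut} or \cite[Theorem 3.21]{LeBook}.

\begin{thm}[Classical comparison principle]\label{thm:classical}
Let $w_1,w_2\in C(\overline\Omega)$ be convex, and let $U\subset\Omega$ be a nonempty open set. If $\mu_{w_1}\le\mu_{w_2}$ in $U$, then
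\[
\max_{\overline U}\,(w_2-w_1)=\max_{\partial U}\,(w_2-w_1).
\]
\end{thm}

The set $U$ need not be convex. The principle is often stated for connected $U$, in the form that $w_2\le w_1$ on $\partial U$ implies $w_2\le w_1$ in $U$. The form above follows by adding a constant to $w_1$ and considering each component of $U$.

In Section~\ref{sec:upper} we also use the fact that a convex function $w$ is twice differentiable almost everywhere and satisfies
\begin{equation}\label{eq:ac}
\mu_w\ge\det D^2w\,d\Leb .
\end{equation}
Indeed, the right-hand side is the absolutely continuous part of $\mu_w$; see \cite[Section 2]{TW}.

\section{Comparison and uniqueness for general Borel measures}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Fix $\gamma\in(0,1-p/n)$. If the conclusion fails, then
\[
c:=\max_{\overline\Omega}\,\bigl(|u|^\gamma-|v|^\gamma\bigr)>0 .
\]
Since $|u|\le|v|$ on $\partial\Omega$, the maximum is attained at some $x_0\in\Omega$. Put $a:=|u(x_0)|$ and $b:=|v(x_0)|$, so that $a>b>0$.

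The function $F(s):=(s^\gamma+c)^{1/\gamma}$ satisfies $|u|\le F(|v|)$ on $\overline\Omega$ and $F(b)=a$. It is strictly concave on $[0,\infty)$, because $F'(s)=(1+cs^{-\gamma})^{(1-\gamma)/\gamma}$ is strictly decreasing. Set
\[
t:=F'(b)=(a/b)^{1-\gamma}.
\]
The graph of $F$ lies below its tangent line at $b$, so
\[
tv-u=|u|-t|v|\le F(|v|)-t|v|\le a-tb\qquad\text{on }\overline\Omega .
\]
Equality holds throughout at $x_0$. By strict concavity, it holds throughout only where $|v|=b$ and $|u|=a$. Hence, at every maximum point of $tv-u$ in $\overline\Omega$, we have $|u|=a$ and $|v|=b$.

Such a point is not on $\partial\Omega$, since $a>b$. Moreover, $n(1-\gamma)>p$ gives $t^n>(a/b)^p$. Therefore all maximum points of $tv-u$ belong to the open set
\[
U:=\{x\in\Omega:\ |u(x)|^p<t^n|v(x)|^p\}.
\]
On the other hand,
\[
\mu_u\le|u|^p\nu\le t^n|v|^p\nu\le t^n\mu_v=\mu_{tv}\qquad\text{in }U .
\]
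By Theorem~\ref{thm:classical}, $tv-u$ also takes its maximum value $a-tb$ at a point of $\partial U$. This point is not in $U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Two nonzero solutions $u$ and $v$ are negative in $\Omega$ by \eqref{eq:cone}. Theorem~\ref{thm:comp} gives $v\le u$ and, with the roles exchanged, $u\le v$.
\end{proof}

\section{Upper estimates for the distance-weighted measure}\label{sec:upper}

We first construct the barrier. Let $0\le\alpha<2$ and $0<p<n$. For $0<s<1$, define $f(s)$ and $g(s)$ by
\[
\begin{array}{llll}
f=s^{1+\varepsilon}, & g=s-s^{1+\varepsilon}, & \varepsilon:=\frac{p-\alpha-n+2}{n}, & \text{if }p-\alpha>n-2,\\[2mm]
f=s|\log s|^{\kappa-1}, & g=s|\log s|^{\kappa}, & \kappa:=\frac n{2-\alpha}, & \text{if }p-\alpha=n-2,\\[2mm]
f=s^\beta, & g=s^\beta, & \beta:=\frac{2-\alpha}{n-p}, & \text{if }p-\alpha<n-2 .
\end{array}
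\]
In the respective cases, $\varepsilon>0$, $\kappa>1$ and $0<\beta<1$.

\begin{lem}[A global subsolution]\label{lem:barrier}
There are $\delta\in(0,1/2)$ and $K\ge1$, depending only on $n$, $p$ and $\alpha$, with the following property. If $\Omega\subset B_\delta(0)$, then
\[
\Phi(x):=|x|^2f(d(x))-g(d(x))
\]
is convex in $\Omega$, extends continuously by zero to $\partial\Omega$, and satisfies
\[
-g(d)\le\Phi<0,\qquad \mu_\Phi\ge\frac1{2K}\,|\Phi|^pd^{-\alpha}\,d\Leb\qquad\text{in }\Omega .
\]
\end{lem}

\begin{proof}
{\bf Step 1: The functions $f$ and $g$.}
In all three cases,
\begin{equation}\label{eq:fg1}
f^n\ge s^{2-\alpha}g^p .
\end{equation}
In the first case, this follows from $n(1+\varepsilon)=2-\alpha+p$ and $g\le s$. In the second, equality holds because $n=2-\alpha+p$ and $n(\kappa-1)=p\kappa$. In the third, equality holds because $n\beta=2-\alpha+p\beta$.

As $s\downarrow0$, the quadruple $\bigl(sf'/f,\ s^2f''/f,\ sg'/g,\ -s^2g''/f\bigr)$ tends, respectively, to
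\[
\bigl(1+\varepsilon,\ \varepsilon(1+\varepsilon),\ 1,\ \varepsilon(1+\varepsilon)\bigr),\qquad
(1,\ 0,\ 1,\ \kappa),\qquad
\bigl(\beta,\ \beta(\beta-1),\ \beta,\ \beta(1-\beta)\bigr).
\]
The last two entries of each limit are positive. Hence there are $s_0\in(0,1)$ and $K\ge1$ such that, on $(0,s_0]$,
\begin{equation}\label{eq:fg2}
0<f\le g,\qquad s|f'|\le Kf,\qquad s^2|f''|\le Kf,\qquad sg'\ge\frac gK,\qquad -s^2g''\ge\frac fK .
\end{equation}
Choose $\delta>0$ with $2\delta\le s_0$ and $10K^3\delta^2\le1$. For $|x|\le\delta$ and $0<s\le s_0$, put
\[
G(x,s):=|x|^2f(s)-g(s).
\]
By \eqref{eq:fg2},
\[
-g\le G<0\qquad\text{and}\qquad s\,\partial_sG\le(\delta^2K-K^{-1})\,g<0 .
\]
This gives $-g(d)\le\Phi<0$. Since $g(s)\to0$ as $s\downarrow0$, it also gives the boundary values of $\Phi$.

\medskip
{\bf Step 2: One supporting hyperplane.}
Let $\ell$ be the distance to a supporting hyperplane of $\Omega$. In $\Omega$, it is an affine function with a unit gradient $e$, and $d\le\ell\le s_0$. Set $\phi_\ell(x):=G(x,\ell(x))$. For $\xi\in\R^n$, with $f$, $g$ and their derivatives evaluated at $s=\ell(x)$,
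\[
\xi\cdot D^2\phi_\ell(x)\,\xi=2f|\xi|^2+4f'\,(e\cdot\xi)(x\cdot\xi)+\bigl(|x|^2f''-g''\bigr)(e\cdot\xi)^2 .
\]
By \eqref{eq:fg2} and Young's inequality, the middle term has absolute value at most
\[
f|\xi|^2+4K^2\delta^2fs^{-2}(e\cdot\xi)^2 .
\]
Since $K^{-1}-K\delta^2-4K^2\delta^2\ge(2K)^{-1}$, we obtain
\[
D^2\phi_\ell\ge f\Bigl(I+\frac{e\otimes e}{2Ks^2}\Bigr).
\]
Thus $\phi_\ell$ is convex in $\Omega$ and, by \eqref{eq:fg1},
\begin{equation}\label{eq:det}
\det D^2\phi_\ell\ge\frac{f(\ell)^n}{2K\ell^2}\ge\frac1{2K}\,g(\ell)^p\ell^{-\alpha}.
\end{equation}

\medskip
{\bf Step 3: The supremum.}
Since $\Omega$ is convex, $d(x)=\min_\ell\ell(x)$ for every $x\in\Omega$. Since $G$ is decreasing in $s$, it follows that $\Phi=\max_\ell\phi_\ell$, so $\Phi$ is convex.

Let $\Phi$ be twice differentiable at $x$, and choose $\ell$ with $\ell(x)=d(x)$. Then $\Phi-\phi_\ell$ has a minimum at $x$, so $D^2\Phi(x)\ge D^2\phi_\ell(x)>0$. By \eqref{eq:det} and $|\Phi|\le g(d)$,
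\[
\det D^2\Phi(x)\ge\frac1{2K}\,|\Phi(x)|^pd(x)^{-\alpha}.
\]
The lemma now follows from \eqref{eq:ac}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose first that $p<n$. For now we assume only the inequality $\mu_u\le M|u|^pd^{-\alpha}\,d\Leb$. A dilation of $\Omega$ by a factor $\rho$ replaces $M$ by $\rho^{\alpha-2n}M$ and changes only the constants in the estimates. After a translation and a dilation, we may therefore assume that $\Omega\subset B_\delta(0)$.

Put $v:=(2KM)^{1/(n-p)}\Phi$. Lemma~\ref{lem:barrier} gives $\mu_v\ge M|v|^pd^{-\alpha}\,d\Leb$. Applying Theorem~\ref{thm:comp} with $\nu=Md^{-\alpha}\,d\Leb$, we find
\begin{equation}\label{eq:est}
|u|\le|v|\le(2KM)^{\frac1{n-p}}\,g(d)\qquad\text{in }\Omega .
\end{equation}
In cases (ii) and (iii) we have $p\le n-2+\alpha<n$, so \eqref{eq:est} proves both.

For (i), where $p\ge n$ is allowed, we normalize as in \cite[Proposition 4.2]{Gu}. The function $w:=u/\|u\|$ satisfies
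\[
\mu_w=\lambda|w|^pd^{-\alpha}\,d\Leb,\qquad\lambda:=M\|u\|^{p-n}.
\]
Fix a ball $B_{2r}(z)\subset\Omega$ and let $D:=\diam\Omega$. In $B_r(z)$, the subgradients of $w$ have length at most $1/r$, and $|w|\ge r/D$ by \eqref{eq:cone}. Therefore
\[
\lambda\,(r/D)^pD^{-\alpha}|B_r|\le\mu_w(B_r(z))\le|B_{1/r}|,
\]
so $\lambda\le C(n,\Omega,\alpha,p)$.

Let $q:=\min\{p,\,n-1+\alpha/2\}$. Then $n-2+\alpha<q<n$. Since $|w|\le1$ and $q\le p$, we have $\mu_w\le C|w|^qd^{-\alpha}\,d\Leb$. We may thus apply \eqref{eq:est} to $w$, with $q$ in place of $p$. For this exponent $g(s)\le s$, and we conclude that $|w|\le Cd$. This is (i).
\end{proof}

\end{document}
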